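\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}

\title{A short proof of the spectral rigidity of complex projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Liu and Xu proved that the Hodge spectrum in a single degree $p$
characterizes Fubini--Study space among compact connected K\"ahler
manifolds. Most of their work concerns the Pell pairs $(p,n)$, at which
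the first heat coefficient vanishes. We give a short proof for all
$0\le p\le n$. It follows their general plan, but needs no clean
wave-trace formula, Maslov phase, theory of Krawtchouk polynomials,
solution of the Pell equation, or projective-bundle theorem.
The period of the geodesic flow comes from one scalar operator whose
symbol has finitely many values. The return holonomy comes from a
binomial expansion and the midpoints of the geodesics through one point.
A parity rule then isolates a part of the spectrum whose first heat
coefficient is that of the pair $(p-1,n-1)$, which is never a Pell pair
when $(p,n)$ is.
\end{abstract}

\section{Introduction}

Let $\Delta=d\delta+\delta d$ act on complex-valued forms. Write
$\Delta_j$ for its restriction to degree $j$, and $\Spec_j$ for the
eigenvalues of $\Delta_j$ with multiplicity. There is nothing to prove
in dimension zero, so let $n\ge1$. The problem is invariant under
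simultaneous scaling, and we give the Fubini--Study metric $g_0$
holomorphic sectional curvature $4$. It then has volume
$V_0=\pi^n/n!$ and scalar curvature $s_0=4n(n+1)$, and its K\"ahler
class is $\pi$ times the hyperplane class.

On a closed manifold of real dimension $2n$, volume $V$ and scalar
curvature $s$, Patodi's expansion \cite{Patodi,Gilkey} reads
\begin{equation}\label{heat}
 \Tr e^{-t\Delta_j}=(4\pi t)^{-n}
 \left(\binom{2n}{j}V+t\,\beta(j,n)\int s\,dV+t^2a_{2,j}+O(t^3)\right),
\end{equation}
where
\begin{equation}\label{beta}
 \beta(j,n)=\frac16\binom{2n}{j}-\binom{2n-2}{j-1}
 =\binom{2n}{j}\frac{3(n-j)^2-n(n+1)}{6n(2n-1)} .
\end{equation}
Binomial coefficients with negative lower index are zero. We abbreviate
\[
 N=\binom{2n}{p},\qquad Q=\binom{2n-2}{p-1},\qquad R=\binom{2n-4}{p-2},
\]
and call $(p,n)$ \emph{exceptional} if $\beta(p,n)=0$.

\begin{theorem}[Liu--Xu \cite{LX}]\label{main}
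Let $0\le p\le n$ be integers. If a compact connected K\"ahler manifold
$(M,g,J)$ without boundary satisfies
$\Spec_p(M,g)=\Spec_p(\CP^n,g_0)$, then it is holomorphically isometric
to $(\CP^n,g_0)$.
\end{theorem}

From now on $M$ satisfies this hypothesis, and $\omega$ is its K\"ahler
form. The leading term of \eqref{heat} gives $\dim_{\mathbb R}M=2n$ and
$V=V_0$. Everything we prove about $M$ holds in particular for the model
$\CP^n$. The argument is in four steps.

\begin{enumerate}
\item \emph{From eigenvalues to the period.}
The nonzero eigenvalues on functions also occur on $p$-forms. Their
arithmetic shape forces all geodesics to close at time $\pi$
(Section~\ref{sec:period}).

\item \emph{From the period to the complex structure.}
The manifold has the cohomology ring of $\CP^n$. It is biholomorphic to
$\CP^n$ as soon as it has the total scalar curvature of the model, which
is immediate unless $(p,n)$ is exceptional (Section~\ref{sec:topology}).

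\item \emph{Total scalar curvature at an exceptional pair.}
Parallel transport around each geodesic is $-I$ normal to the complex
line of its velocity (Section~\ref{sec:holonomy}). The parity of the
integer nearest to $\sqrt\lambda$ therefore singles out a part of the
spectrum that detects $\int s\,dV$ (Section~\ref{sec:parity}).

\item \emph{From the complex structure to the metric.}
The coefficient $a_{2,p}$ forces constant holomorphic sectional curvature
(Section~\ref{sec:metric}).
\end{enumerate}

\paragraph{The nonexceptional case.}
If $\beta(p,n)\ne0$, for instance if $p=0$, then
Sections~\ref{sec:holonomy} and~\ref{sec:parity} can be skipped.

\paragraph{Disclosure.} This note was written by an AI system.

\section{Background and relation to the proof of Liu and Xu}

Tanno \cite{Tanno} proved the theorem for $p=0$ and $n\le6$.
Chen and Vanhecke \cite{CV} posed the question for general $p$.
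Li \cite{Li} answered it for positive even $p$ at nonexceptional pairs,
and showed that the exceptional pairs form an infinite Pell sequence.
The full statement is due to Liu and Xu \cite{LX}. Liu, Xu and Zhi
\cite{LXZ} have since treated $\RP^n$, again by means of a clean trace
formula.

The plan of this note is that of \cite{LX}.
Sections~\ref{sec:topology} and~\ref{sec:metric}, and the first step
of Proposition~\ref{period}, are condensed versions of their arguments.
It is also their idea to treat the exceptional pairs through the return
holonomy, its trace on $p$-forms, and the splitting of eigenspaces by
$d$ and $d^c$. No result of \cite{LX} is assumed here. What is new is the
way the four difficult points of the exceptional case are settled.

\begin{enumerate}
\item They obtain the period $\pi$ from the clean wave-trace expansion,
and the return symbol from a bundle parametrix with a Maslov phase.
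We use the connectedness of the unit tangent bundle
(Proposition~\ref{period}) and Egorov's theorem (Lemma~\ref{symbol}).

\item They bound the trace of the holonomy using Krawtchouk duality,
recurrence and orthogonality, the solution of the Pell equation, and an
entropy estimate. We expand one fourth power (Lemma~\ref{bound}).

\item They exclude a negative eigenline by Chern class computations on
the real projectivization of $TM$, according to the parity of $n$.
We compute $w_4$ on the projective space of a single tangent space
(Lemma~\ref{line}).

\item They construct an involution, compute its weighted heat
coefficient, and prove a recovery lemma for it. We count dimensions and
divide \eqref{heat} by $(1+z)^2$ (Section~\ref{sec:parity}).
\end{enumerate}

Several of the devices used have older sources. That clustering of
eigenvalues implies periodicity goes back to Duistermaat--Guillemin
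\cite{DG} and Helton \cite{Helton}. The operator $A$ in
Proposition~\ref{period} is a form of the band operator of Weinstein
\cite{Weinstein} and Colin de Verdi\`ere \cite{CdV}; compare Zelditch
\cite{Zelditch}. Lemma~\ref{bound} is in essence a Bonferroni
inequality. The midpoint map of Lemma~\ref{line} is a restriction of
the map $\RP^{2n}\to M$ induced by the exponential map, which Samelson
\cite{Samelson} used. The splitting of K\"ahler eigenforms at high energy
was studied by Jakobson, Strohmaier and Zelditch \cite{JSZ}.

\section{The spectrum forces the common period $\pi$}
\label{sec:period}

\subsection{Standard analytic facts}

Let $SM$ be the unit tangent bundle, which is connected, and let $G^t$ be
the geodesic flow. The geodesic with initial velocity $v$ is $\gamma_v$.
Put $U(t)=e^{it\sqrt\Delta}$, with restriction $U_j(t)$ to degree $j$.
We write $\Psi^m$ for the classical pseudodifferential operators of order
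$m$, and regard the principal symbol $\sigma(A)$ as a function on $SM$.
We use the following facts.

\begin{itemize}
\item[(A)] An operator $A\in\Psi^0$ is compact on $L^2$ if and only if
$\sigma(A)=0$, that is, $A\in\Psi^{-1}$. A real power $\Delta^a$, set
equal to zero on harmonic forms, lies in $\Psi^{2a}$ and has symbol $I$
on $SM$. For $A\in\Psi^0$ acting on $j$-forms,
$(4\pi t)^n\Tr(Ae^{-t\Delta_j})$ tends, as $t\downarrow0$, to $V$ times
the mean of $\tr\sigma(A)$ over $SM$. These belong to the basic calculus
\cite{Seeley,Hormander}.

\item[(B)] (Egorov's theorem \cite[Theorem 1.4]{JS}.) If $A\in\Psi^0$
acts on forms, then $U(t)AU(-t)\in\Psi^0$. Its symbol at $v$ is
$\sigma(A)(G^tv)$, carried back along $\gamma_v$ by parallel transport.

\item[(C)] If $G^T=I$, then the scalar propagator $U_0(T)$ lies in
$\Psi^0$, since it is a Fourier integral operator of order zero
associated with the identity \cite[\S1]{DG}.
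\end{itemize}
Recall also that $\phi(\Delta_j)$ is compact exactly when
$\phi(\lambda)\to0$ as $\lambda\to\infty$ in $\Spec_j$.

\subsection{From the model eigenvalues to periodicity}

By Ikeda--Taniguchi \cite[Theorem 5.2]{IT}, every positive eigenvalue of
$\CP^n$, in any degree, has the form
\begin{equation}\label{model}
 \lambda=4\ell(\ell+m),\qquad \ell,m\in\Z,\quad \ell\ge1,\quad 1\le m\le n.
\end{equation}
(The highest weights of $U(n+1)$ that occur in forms have the shape
$(\ell-a,1^a,0,\dots,0,(-1)^b,b-\ell)$ with $a+b<n$, and $\Delta$ acts
by the Casimir value $4\ell(\ell+n-a-b)$.)

\begin{proposition}\label{period}
We have $G^\pi=I$, and $U_0(\pi)\in\Psi^0$ has constant symbol
$\varepsilon\in\{1,-1\}$.
\end{proposition}

\begin{proof}
Let $f$ be an eigenfunction with eigenvalue $\lambda>0$. Depending on the
parity of $p$, either $f\omega^{p/2}$ or $df\wedge\omega^{(p-1)/2}$ is a
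nonzero $p$-form with the same eigenvalue. So $\lambda$ has the form
\eqref{model}. Fix one such representation for each $\lambda$. Since
$(2\ell+m)^2=\lambda+m^2$,
\begin{equation}\label{root}
 \sqrt\lambda=2\ell+m-\frac{m^2}{2\sqrt\lambda}+O(\lambda^{-3/2}).
\end{equation}

\emph{The period $2\pi$.}
Suppose that $U_0(T)-cI$ is compact for some constant $|c|=1$. Then
$U_0(T)BU_0(-T)-B$ is compact for every scalar $B\in\Psi^0$. By (A) and
(B), every smooth function on $SM$ is invariant under $G^T$, so
$G^T=I$. By \eqref{root}, this applies to $T=2\pi$ and $c=1$.

\emph{The period $\pi$.}
Now (C) and (A) give $U_0(2\pi)-I\in\Psi^{-1}$, and therefore
\[
 A=\frac{i}{\pi}\sqrt{\Delta_0}\,\bigl(U_0(2\pi)-I\bigr)\in\Psi^0 .
\]
By \eqref{root}, $A$ acts on the $\lambda$-eigenspace as $m^2+o(1)$.
Hence $\prod_{j=1}^n(A-j^2)$ is compact, and $\sigma(A)$ takes its values
in $\{1,4,\dots,n^2\}$. As $SM$ is connected, $\sigma(A)$ is a constant
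$m_0^2$. Then $A-m_0^2$ is compact, so $m=m_0$ for all large $\lambda$.
By \eqref{root}, $U_0(\pi)-(-1)^{m_0}I$ is compact. The previous paragraph
gives $G^\pi=I$, and (C) and (A) give the last assertion with
$\varepsilon=(-1)^{m_0}$.
\end{proof}

\section{Topology, and why total scalar curvature is enough}
\label{sec:topology}

The Bott--Samelson theorem, in its integral form, says the following. If
a closed connected manifold of dimension at least two has periodic
geodesic flow, then its universal cover is compact and has the integral
cohomology ring of a compact rank-one symmetric space. See
\cite[Chapter 7]{Besse} and \cite{McCleary}, or \cite[\S1.6]{FLS} for
this formulation.

\begin{proposition}\label{topology}
The manifold $M$ is simply connected, and
$H^*(M;\Z)=\Z[x]/(x^{n+1})$ with $[\omega]=\pi x$. If
\begin{equation}\label{total}
 \int_Ms\,dV=s_0V,
\end{equation}
then $M$ is biholomorphic to $\CP^n$, with $x$ the hyperplane class.
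\end{proposition}

\begin{proof}
The universal cover is a compact K\"ahler manifold, so its second Betti
number is positive. Its cohomology ring is therefore that of $\CP^n$.
A deck transformation fixes the K\"ahler class and its powers, so it has
Lefschetz number $n+1$. It thus has a fixed point and is the identity.
This proves that $M$ is simply connected. Choose the generator $x$ so
that $[\omega]=cx$ with $c>0$. Then $V=c^n/n!$, and $V=V_0$ gives $c=\pi$.

Write $c_1(M)=kx$. The Ricci form represents $2\pi c_1(M)$, so
\[
 \int_Ms\,dV=\frac{4\pi}{(n-1)!}\int_Mc_1(M)\,[\omega]^{n-1}=4nkV .
\]
Thus \eqref{total} means $k=n+1$. The integral K\"ahler class $x$ is
$c_1(L)$ for an ample line bundle $L$, by the theorems of Lefschetz and
Kodaira \cite{Huybrechts}. By Kobayashi--Ochiai \cite{KO}, a compact
complex $n$-fold with an ample $L$ and $c_1(M)=(n+1)c_1(L)$ is
biholomorphic to $\CP^n$. The positive generator $x$ is then the
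hyperplane class.
\end{proof}

\subsection{The exceptional pairs}

If $\beta(p,n)\ne0$, then \eqref{total} follows from \eqref{heat}.
In the next two sections we assume $\beta(p,n)=0$. By \eqref{beta} this
says that $N=6Q$, or equivalently that $n(n+1)=3(n-p)^2$. The first
equation gives $p\ge1$. The second makes $n-p$ even, so
\begin{equation}\label{four}
 4\mid n(n+1),\qquad\text{and in particular } n\ge3 .
\end{equation}
Passing from $(p,n)$ to $(p-1,n-1)$ does not change $n-p$. Hence
\eqref{beta} also gives
\begin{equation}\label{positive}
 \beta(p-1,n-1)=\frac Q6-R=Q\,\frac{n(n+1)-(n-1)n}{6(n-1)(2n-3)}>0 .
\end{equation}
This is all the arithmetic we need.

\section{The return holonomy is that of the model}
\label{sec:holonomy}

For $v\in SM$, let $H(v)$ be parallel transport along $\gamma_v$ from time
$\pi$ back to time $0$. Since $G^\pi=I$, this is a unitary automorphism
of a tangent space, and it fixes $v$ and $Jv$. Its action on forms is
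denoted by $\Lambda H(v)$.

\subsection{The symbol of the return operator}

\begin{lemma}\label{symbol}
The operator $U=U(\pi)$ lies in $\Psi^0$ and has symbol
$\varepsilon\Lambda H$. Moreover $H^2=I$.
\end{lemma}

\begin{proof}
Using local orthonormal frames and a partition of unity, choose finitely
many smooth forms $\phi_i$ such that
$\alpha=\sum_i\langle\alpha,\phi_i\rangle\phi_i$ pointwise for every form
$\alpha$. Let $A_i$ send a function $f$ to $f\phi_i$ and vanish in
positive degrees. Then $\sum_iA_iA_i^*=I$, and $A_i^*$ takes values in
functions. Hence
\[
 U=\sum_i\,(UA_iU^{-1})\,U_0(\pi)\,A_i^* .
\]
By (B), and because parallel transport is trivial on scalars, the first
factor lies in $\Psi^0$ with symbol $\Lambda H\circ\sigma(A_i)$. By
Proposition~\ref{period}, the second has symbol $\varepsilon$. This proves
the first claim.

By \eqref{model}, $U_p(2\pi)-I$ is compact, so $\Lambda^p(H^2)=I$. Thus
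$H(v)^2$ preserves every real $p$-plane. As $0<p<2n$, it preserves every
line and is a scalar. It fixes $v$, so it is the identity.
\end{proof}

Let $r$ be the complex dimension of the $(-1)$-eigenspace of $H(v)$. It is
constant on $SM$ by continuity, and $0\le r\le n-1$. The trace of
$\Lambda^pH$ is the coefficient
\[
 \chi(r)=[z^p]\,(1-z)^{2r}(1+z)^{2n-2r}.
\]
For the model, $r=n-1$. Indeed, if $e\perp v,Jv$, then $v$ and $e$ are
tangent to a totally geodesic $\RP^2$ of curvature one. The loop
$\gamma_v|_{[0,\pi]}$ is one-sided in this surface, so $H(v)e=-e$.
Replacing $z$ by $-z$ and using $(1-z)^2=(1+z)^2-4z$, we find
\[
 \chi(n-1)=(-1)^p(N-4Q)=(-1)^p\,2Q .
\]
The function $\Tr(U_p(\pi)e^{-t\Delta_p})$ depends only on $\Spec_p$.
If $\varepsilon_0$ denotes the sign $\varepsilon$ of the model, then (A) and
Lemma~\ref{symbol} give
\begin{equation}\label{trace}
 \varepsilon\,\chi(r)=\varepsilon_0\,\chi(n-1),\qquad\text{so}\qquad
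 |\chi(r)|=2Q .
\end{equation}

\subsection{A binomial bound leaves two values of $r$}

\begin{lemma}\label{bound}
Either $r=1$ or $r=n-1$.
\end{lemma}

\begin{proof}
Since $\chi(0)=N=6Q$, we have $r\ne0$. Suppose that $2\le r\le n-2$.
Then
\[
 (1-z)^{2r}(1+z)^{2n-2r}=(1-z^2)^4(1-z)^{2r-4}(1+z)^{2n-2r-4},
\]
whose coefficients are bounded in absolute value by those of
$(1+z^2)^4(1+z)^{2n-8}$. With $y=(1+z)^2$,
\[
 (1+z^2)^4=(y-2z)^4=y^4-8zy^3+24z^2y^2-16z^3(2y-z),
\]
and $2y-z$ has nonnegative coefficients. Multiply by $y^{n-4}$ and take
the coefficient of $z^p$. By \eqref{positive},
\[
 |\chi(r)|\le N-8Q+24R=2Q-24\,\beta(p-1,n-1)<2Q,
\]
contrary to \eqref{trace}.
\end{proof}

\subsection{The midpoint map excludes $r=1$}

\begin{lemma}\label{line}
We have $r\ne1$.
\end{lemma}

\begin{proof}
Fix $o\in M$, and let $P\cong\RP^{2n-1}$ be the space of real lines in
$T_oM$. Let $\tau$ be its tautological line bundle and $u=w_1(\tau)$.
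Since $\gamma_{-v}(t)=\gamma_v(\pi-t)$, the midpoint map
\[
 f\colon P\to M,\qquad f([v])=\gamma_v(\pi/2),
\]
is well defined. Let $\Phi_v\colon T_oM\to T_{f([v])}M$ be parallel
transport along $\gamma_v|_{[0,\pi/2]}$. Then
$H(v)=\Phi_v^{-1}\Phi_{-v}$, and so $H(-v)=H(v)^{-1}=H(v)$. The
$(\pm1)$-eigenspaces of $H$ thus form bundles $E_\pm$ over $P$. Their sum
is trivial, and $\tau\subset E_+$. Because $\Phi_{-v}=\pm\Phi_v$ on
$E_\pm$, the rule $(a,v\otimes b)\mapsto\Phi_v(a+b)$ does not depend on the
sign of the unit vector $v$. It defines an isomorphism of real bundles
\begin{equation}\label{midpoint}
 E_+\oplus(\tau\otimes E_-)\cong f^*TM .
\end{equation}

Suppose that $r=1$. Then $E_-$ is an oriented plane bundle, so its total
Stiefel--Whitney class is $1$ or $1+u^2$. In the first case
$w(E_+/\tau)=(1+u)^{-1}$ has a nonzero term in degree $2n-1$, which is
impossible for a bundle of rank $2n-3$. Hence $w(E_-)=1+u^2$. It follows
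that $w(E_+)=(1+u^2)^{-1}$ and
$w(\tau\otimes E_-)=1+(u^2+u^2)=1$. By \eqref{midpoint} and $n\ge3$,
\[
 f^*w_4(M)=u^4\ne0 .
\]
On the other hand, the mod-two cohomology ring of $M$ is generated by $x$,
with top power $x^n$. Wu's formula then gives $w(M)=(1+x)^{n+1}$
\cite[Corollary 11.15]{MS}. So $w_4(M)=\binom{n+1}{2}x^2=0$ by
\eqref{four}, a contradiction.
\end{proof}

We conclude that $r=n-1$. Together with \eqref{trace}, this gives
\begin{equation}\label{holonomy}
 H(v)=-I\ \text{ on }\{v,Jv\}^\perp,\qquad \varepsilon=\varepsilon_0 .
\end{equation}

\section{A parity rule recovers total scalar curvature}
\label{sec:parity}

Let $d^c=i(\bar\partial-\partial)$, with adjoint $\delta^c$. By the K\"ahler
identities \cite{Huybrechts}, $d^c$ and $\delta^c$ commute with $\Delta$,
anticommute with $\delta$, and satisfy $d^c\delta^c+\delta^cd^c=\Delta$.
For $\lambda>0$, let
\[
 e_j(\lambda)\ge c_j(\lambda)\ge b_j(\lambda)
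\]
be the dimensions of the $\lambda$-eigenspace of $\Delta_j$, of its
intersection with $\ker\delta$, and of its intersection with
$\ker\delta\cap\ker\delta^c$. They vanish for $j<0$.

On the $\lambda$-eigenforms of all degrees, $\delta$ is an exact
differential, with contracting homotopy $d/\lambda$. On its kernel,
$\delta^c$ is an exact differential, with contracting homotopy
$d^c/\lambda$. Thus $e_j=c_j+c_{j-1}$ and $c_j=b_j+b_{j-1}$, whence
\begin{equation}\label{count}
 e_j=b_j+2b_{j-1}+b_{j-2}.
\end{equation}

\begin{lemma}\label{parity}
As $\lambda\to\infty$ through values with $b_j(\lambda)\ne0$, we have
$e^{i\pi\sqrt\lambda}\to(-1)^j\varepsilon$.
\end{lemma}

\begin{proof}
The operator $\Pi=\Delta^{-2}\,\delta d\,\delta^cd^c\in\Psi^0$ on $j$-forms
fixes every eigenform counted by $b_j$. Its symbol at $v$ is the
orthogonal projection onto $\Lambda^j\{v,Jv\}^\perp$. On this subspace
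$\sigma(U)=(-1)^j\varepsilon$, by Lemma~\ref{symbol} and
\eqref{holonomy}. So $(U-(-1)^j\varepsilon)\Pi$ is compact, and it sends
every orthonormal sequence of such eigenforms to a null sequence.
\end{proof}

\begin{proposition}\label{pell}
Equation \eqref{total} holds at every exceptional pair.
\end{proposition}

\begin{proof}
By \eqref{count} and Lemma~\ref{parity}, for all large $\lambda$,
\[
 2b_{p-1}(\lambda)=
 \begin{cases}
  e_p(\lambda)&\text{if }(-1)^p\varepsilon\cos(\pi\sqrt\lambda)<0,\\
  0&\text{otherwise.}
 \end{cases}
\]
The right side is the same for $M$ and the model, since
$\varepsilon=\varepsilon_0$. Put
$B_j(t)=\sum_{\lambda>0}b_j(\lambda)e^{-t\lambda}$. The functions $B_{p-1}$
of the two manifolds then differ by $O(1)$ as $t\downarrow0$.

By \eqref{count}, \eqref{heat} and \eqref{beta}, the polynomial
$(1+z)^2\sum_jB_j(t)z^j$ equals
\[
 (4\pi t)^{-n}\left((1+z)^{2n}V
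 +t\Bigl(\tfrac16(1+z)^{2n}-z(1+z)^{2n-2}\Bigr)\int_Ms\,dV+O(t^2)\right).
\]
The harmonic forms are absorbed in the error term because $n\ge3$.
Divide by $(1+z)^2$ as a power series in $z$. This replaces $n$ by $n-1$ in
the exponents of $1+z$, so the coefficient of $z^{p-1}$ is
\[
 B_{p-1}(t)=(4\pi t)^{-n}
 \left(QV+t\,\beta(p-1,n-1)\int_Ms\,dV+O(t^2)\right).
\]
A bounded difference cannot affect the coefficient of $t^{1-n}$, and
$\beta(p-1,n-1)\ne0$ by \eqref{positive}. Hence $M$ and the model have the
same total scalar curvature.
\end{proof}

\section{The second heat coefficient fixes the metric}
\label{sec:metric}

Now let $(p,n)$ be arbitrary. We have proved \eqref{total} in all cases.
By Proposition~\ref{topology}, we may regard $g$ and $g_0$ as K\"ahler
metrics on $\CP^n$ in the same class. Using full real tensor norms, put
\[
 I_1=s^2-2|\Ric|^2,\qquad I_2=s^2-4|\Ric|^2+|\Rm|^2 .
\]
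For $n=1$ both vanish identically. For $n\ge2$, Apte's Chern--Weil
identities \cite{Apte,Li} state that
\[
 \int_MI_1\,dV=\frac{16\pi^2}{(n-2)!}\int_Mc_1^2\,[\omega]^{n-2},\qquad
 \int_MI_2\,dV=\frac{32\pi^2}{(n-2)!}\int_Mc_2\,[\omega]^{n-2}.
\]
In either case these two integrals are the same for $g$ and $g_0$.

Patodi's formula \cite{Patodi} expresses $a_{2,p}$ as the integral of
\begin{align*}
 &\frac{N}{360}\bigl(5s^2-2|\Ric|^2+2|\Rm|^2\bigr)
 -\frac{Q}{12}\bigl(2s^2-6|\Ric|^2+|\Rm|^2\bigr)+\frac R2\,I_2\\
 &\qquad=\frac{N}{60}\,s^2+\frac{N}{360}(2I_2-3I_1)
 -\frac{Q}{12}(I_1+I_2)+\frac R2\,I_2 .
\end{align*}
Equality of $a_{2,p}$ therefore gives $\int_Ms^2\,dV=s_0^2V$. With
\eqref{total}, this yields $\int_M(s-s_0)^2\,dV=0$, so $s\equiv s_0$.

Since $|\Rm|^2=s^2-2I_1+I_2$, the integral of $|\Rm|^2$ is also the same
for both metrics. At each point, let $\Rm_0$ be the curvature tensor of
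constant holomorphic sectional curvature $4$ built from $g$ and $J$. It is
orthogonal to every K\"ahler curvature tensor of zero scalar curvature,
and hence to $\Rm-\Rm_0$. Its norm is the constant curvature norm of the
model. Consequently
\[
 \int_M|\Rm-\Rm_0|^2\,dV=\int_M|\Rm|^2\,dV-|\Rm_0|^2\,V=0 .
\]
So $g$ has constant holomorphic sectional curvature $4$. A complete simply
connected K\"ahler $n$-fold with this property is holomorphically
isometric to $(\CP^n,g_0)$ \cite[Chapter IX, \S7]{KN}. This proves
Theorem~\ref{main}.\qed

\end{document}
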